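\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathbb L}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dirac}{\boldsymbol\delta}
\renewcommand{\Re}{\operatorname{Re}}

\title{Birkhoff--Tamarkin theory and the trace formula\\ for operators of arbitrary real order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the spectral theory of two-point boundary value problems to nonlocal operators of any real order $\alpha>1$, including the fractional Laplacian. We find the regularity condition, prove equiconvergence in the operator norm, and obtain a closed formula for the first regularized trace. For the fractional Laplacian whose order is not an even integer, we also solve the completeness problem for all boundary conditions: the root functions are complete whenever the resolvent set is non-empty.
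\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Historical remarks}

Let $n\ge2$ be an integer, $-\frac12<\beta\le\frac12$, and $\alpha=n+2\beta$. Denote by $K$ the Fourier multiplier with symbol $|\xi|^{2\beta}$, applied to functions on $[0,1]$ extended by zero. We study the expression
\begin{equation}\label{ell}
\ell=\ell_0+\sum_{k=0}^{n-2}p_k(x)D^kK+q_0(x),\qquad \ell_0=(-iD)^nK,\quad D=\frac d{dx}.
\end{equation}
For $\beta=0$ this is an ordinary differential expression. For even $n$, $\ell_0$ is the restricted fractional Laplacian, and every order $\alpha>1$ arises in this way. For odd $n$ its symbol is $|\xi|^\alpha\operatorname{sign}\xi$.

The theory for $\beta=0$ is classical. Birkhoff \cite{B} singled out the regular boundary conditions. Tamarkin \cite{T} and Stone proved that the corresponding expansions are equiconvergent with Fourier series; see the survey \cite{M}. The regularized trace was discovered by Gelfand and Levitan \cite{GL}, and Shevchenko \cite{Sh} computed it for regular conditions of any order. Our starting point is the paper of Nazarov, Stolyarov and Zatitskiy \cite{NSZ}. They proved equiconvergence in the operator norm and deduced the trace formula for summable coefficients. The formula takes a short form for almost separated and for quasi-periodic conditions. Perturbations by measures were treated in \cite{GN}.

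Irregular conditions are much harder. Completeness of the root functions holds for separated conditions involving both endpoints \cite{Shk}. In general it fails, and the spectrum may be empty, as for the Cauchy problem.

For $\beta\ne0$ the equation is nonlocal and cannot be solved by variation of constants. The known results concern mainly the asymptotics of eigenvalues and eigenfunctions. Pal'tsev \cite{P1,P2} studied convolutions with homogeneous symbols on a segment by reduction to a Riemann--Hilbert problem. The Dirichlet fractional Laplacian with $\alpha<2$ was treated by Kwa\'snicki \cite{Kw} and Zhang \cite{Z}. Related integro-differential problems from the theory of Gaussian processes were considered in \cite{CK,N,FG}. Weighted boundary traces for fractional operators are due to Grubb \cite{Gr}; see also \cite{Tok} for the self-adjoint extensions of a different fractional operator.

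To our knowledge, there has been no regularity condition, equiconvergence theorem or trace formula for general two-point problems with $\beta\ne0$. We obtain all three. We also show that the fractional Laplacian of order $\alpha\notin2\mathbb Z$ has no Volterra problems and no incomplete problems with discrete spectrum.

\subsection{Setting of the problem and formulation of results}

Put $\beta_-=\min(\beta,0)$, $\delta(x)=\operatorname{dist}(x,\mathbb Z)$, $\omega=\delta^{\beta_-}$, and $L^1_\omega=\{f: f\omega\in L^1(0,1)\}$. We call a complex function $q$ a \emph{potential} if $q\omega^2\in L^1$ and, in the case $\alpha<2$, also $q\in L^r$ for some $r>\frac1{\alpha-1}$. For $\beta\ge0$ this just means $q\in L^1$. In \eqref{ell} we assume that $p_k\in L^1_\omega$ and that $q_0$ is a potential.

Let $\mathcal D$ be the set of $y\in L^2(0,1)$ such that the distribution $\ell_0y$ coincides in $(0,1)$ with a function from $L^1_\omega$. For $y\in\mathcal D$ we have $Ky\in W^n_1(0,1)$. By Lemma~\ref{rep} below, $y/\omega$ is bounded and, as $z\to+\infty$,
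\begin{equation}\label{jets}
\begin{aligned}
\int_0^1e^{-zx}y(x)\,dx&=\sum_{d=0}^{n-1}\frac{y^{[d]}(0)}{z^{\beta+d+1}}+o(z^{-\beta-n}),\\
\int_0^1e^{-z(1-x)}y(x)\,dx&=\sum_{d=0}^{n-1}\frac{(-1)^dy^{[d]}(1)}{z^{\beta+d+1}}+o(z^{-\beta-n}).
\end{aligned}
\end{equation}
This defines the boundary values $y^{[d]}$. If $y=x^\beta(c_0+c_1x+\dots)$ near zero, then $y^{[d]}(0)=\Gamma(\beta+d+1)c_d$. For $\beta=0$ they are the usual derivatives.

We impose $n$ linearly independent conditions
\begin{equation}\label{bc}
\sum_{d=0}^{d_j}\big(a_{jd}\,y^{[d]}(0)+b_{jd}\,y^{[d]}(1)\big)=0,\qquad j=0,\dots,n-1,
\end{equation}
with $d_j\le n-1$, and write $a_j=a_{jd_j}$, $b_j=b_{jd_j}$. We normalize the system so that $\sum d_j$ is minimal. Then the vectors $(a_j,b_j)$ with the same $d_j$ are linearly independent.

The operator $\LL$ acts in $L^2(0,1)$ as $\ell$ on those $y\in\mathcal D$ which satisfy \eqref{bc} and $\ell y\in L^2$. The operators $\LL_0$ and $\LL+\mathbb Q$ correspond in the same way to $\ell_0$ and $\ell+q$.

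For $0\le k\le n-1$ set
$$
h_k(l)=\prod_{i=1}^k\frac{\sin\frac{\pi(l+i-1)}{\alpha}}{\sin\frac{\pi i}{\alpha}},
$$
and let $h_k=0$ for $k<0$. For $\nu=\lfloor\frac n2\rfloor$ and $\nu=\lceil\frac n2\rceil$ consider the determinant
\begin{equation}\label{Delta}
\Delta_\nu=\det\Big[\big((-1)^{d_j}a_jh_{d_j-i}(\nu+\beta)\big)_{0\le i<\nu}\ \Big|\ \big(b_jh_{d_j-i}(n-\nu+\beta)\big)_{0\le i<n-\nu}\Big],
\end{equation}
whose rows are indexed by $j$. We call \eqref{bc} \emph{regular} if both determinants are non-zero. For $\beta=0$ this is Birkhoff's condition, see Remark~\ref{birk}.

\begin{theorem}\label{regular}
The conditions \eqref{bc} are regular if and only if $\|(\LL_0-\lambda)^{-1}\|=O(|\lambda|^{-1})$ as $\lambda\to\pm i\infty$. Every self-adjoint extension of $\ell_0|_{C_0^\infty(0,1)}$ is generated by regular conditions.

For regular conditions the spectrum of $\LL$ is discrete. Moreover, there is a finite set $Z\subset\mathbb R/2\pi\mathbb Z$, depending only on $n$, $\beta$, $a_j$, $b_j$, $d_j$, such that the circles $|\lambda|=R^\alpha$ eventually miss the spectrum if $R\to\infty$ and $R$ stays separated from $Z$ modulo $2\pi$.
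\end{theorem}

We call such radii \emph{admissible}. For regular conditions, limits in $R$ are taken over admissible radii. Let $G$ and $G_0$ be the Green functions of $\LL-\lambda$ and $\LL_0-\lambda$. Let $S_R$ be the Riesz projection of $\LL$ for the disc $|\lambda|<R^\alpha$.

\begin{theorem}\label{equi}
Let \eqref{bc} be regular.

{\bf 1.} Uniformly in $x,y\in(0,1)$,
$$
\frac1{\omega(x)\omega(y)}\int_{|\lambda|=R^\alpha}|(G-G_0)(x,y,\lambda)|\,|d\lambda|\to0 .
$$

{\bf 2.} For every $f\in L^1_\omega$, uniformly on compact subsets of $(0,1)$,
$$
S_Rf(x)-\int_0^1\frac{\sin R(x-y)}{\pi(x-y)}f(y)\,dy\to0 .
$$

{\bf 3.} If $|\beta_-|<\frac1p<1-|\beta_-|$ and $f\in L^p$, then $S_Rf\to f$ in $L^p$ and almost everywhere.
\end{theorem}

We now pass to the trace. Let $\lambda_N$ and $\mu_N$ be the eigenvalues of $\LL$ and $\LL+\mathbb Q$, counted with algebraic multiplicity and ordered by modulus. Put $\bar q=\int_0^1q$ and
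$$
\psi_0(x)=\frac1x\int_0^xq(t)\,dt-\bar q,\qquad \psi_1(x)=\frac1x\int_0^xq(1-t)\,dt-\bar q.
$$
To the $j$-th boundary condition we assign the weight
$$
w_j=\frac{a_j}2\,\frac{\partial}{\partial a_j}\log\big(\Delta_{\lfloor n/2\rfloor}\Delta_{\lceil n/2\rceil}\big).
$$

\begin{theorem}\label{trace}
Let \eqref{bc} be regular, and let $q$ be a potential such that $\psi_0$ and $\psi_1$ have bounded variation near zero. If $R_0\notin Z$ and $k$ is large, then the disc $|\lambda|<(R_0+2\pi k)^\alpha$ contains $2k+\mathrm{const}$ eigenvalues of $\LL$ and equally many eigenvalues of $\LL+\mathbb Q$. Furthermore,
\begin{equation}\label{main}
\mathcal S(q):=\lim_{R\to\infty}\sum_{|\lambda_N|<R^\alpha}(\mu_N-\lambda_N-\bar q)=\mathfrak c_0\psi_0(0+)+\mathfrak c_1\psi_1(0+),
\end{equation}
where
\begin{equation}\label{coef}
\begin{aligned}
\mathfrak c_0&=\frac1\alpha\Big(\sum_{j=0}^{n-1}w_jd_j-\frac{n(n-1)}4-\frac{\alpha^2-n^2}8\Big),\\
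\mathfrak c_1&=\frac1\alpha\Big(\sum_{j=0}^{n-1}(1-w_j)d_j-\frac{n(n-1)}4-\frac{\alpha^2-n^2}8\Big).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
For $\beta=0$, Theorem~\ref{equi}.1 and Theorem~\ref{trace} recover the main results of \cite{NSZ}, whose trace formula is to be read for $\bar q=0$. In \eqref{coef} the matrix traces of \cite{NSZ} are replaced by a weighted sum of the orders, for all regular conditions. The term $\frac{\alpha^2-n^2}8$ is absent in integer order.
\end{remark}

The weights are explicit for the standard classes of conditions.

\begin{theorem}\label{special}
The following conditions are regular.

{\bf 1a.} $n=2m$, $b_j=0$ for $j<m$, and $a_j=0$ for $j\ge m$. Here $w_j=1$ for $j<m$ and $w_j=0$ for $j\ge m$, and the series in \eqref{main} converges without grouping of terms. In particular, for the Dirichlet (Friedrichs) fractional Laplacian of any order $\alpha>1$,
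\begin{equation}\label{dir}
\sum_{N=1}^\infty(\mu_N-\lambda_N-\bar q)=-\frac\alpha8\big(\psi_0(0+)+\psi_1(0+)\big).
\end{equation}

{\bf 1b.} $n=2m+1$, $b_j=0$ for $j<m$, $a_j=0$ for $j>m$, $a_mb_m\ne0$, and $d_m\ne d_j$ for $j\ne m$. Here $w_j=1,\frac12,0$ for $j<m$, $j=m$, $j>m$, respectively.

{\bf 2.} $d_j=j$ and $b_j=\vartheta a_j$ with $\vartheta\ne0$. Here $w_j=\frac12$ and $\mathfrak c_0=\mathfrak c_1=-\frac{\alpha^2-n^2}{8\alpha}$.
\end{theorem}

Our last theorem needs no regularity and is false for differential operators.

\begin{theorem}\label{complete}
Let $n$ be even and $\beta\ne0$, so that $\ell_0$ is the fractional Laplacian of order $\alpha\notin2\mathbb Z$. Let \eqref{bc} be arbitrary. Then one of the following holds.

{\bf 1.} The spectrum of $\LL_0$ is the whole plane.

{\bf 2.} The spectrum is discrete, the resolvent grows at most polynomially along every ray except the positive half-axis, and the root functions are complete in $L^2(0,1)$.

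The second case occurs whenever no non-zero function $(x(1-x))^\beta P(x)$, with $P$ a polynomial of degree less than $n$, satisfies \eqref{bc}. In particular, it occurs for the Cauchy conditions $y^{[0]}(0)=\dots=y^{[n-1]}(0)=0$.
\end{theorem}

We do not consider orders $\alpha\le1$, and we make no claim about Theorem~\ref{complete} in the presence of lower-order terms.

Section~\ref{s2} constructs the Green function and proves Theorems~\ref{regular} and~\ref{equi}. Section~\ref{s3} deals with traces, and Section~\ref{s4} with arbitrary boundary conditions. Two technical statements are placed in the Appendix.

\section{Proof of Theorems~\ref{regular} and~\ref{equi}}\label{s2}

Fix $\nu\in\{\lfloor\frac n2\rfloor,\lceil\frac n2\rceil\}$ and $\gamma$ with $1<\gamma<\min(\alpha,2)$. The index $\ka\in\{0,1\}$ labels the endpoints, and $\ka'=1-\ka$. Put
$$
\nu_0=\nu,\quad \nu_1=n-\nu,\quad l_\ka=\nu_\ka+\beta,\quad \tau_\ka(z)=z^{l_\ka}(-z)^{l_{\ka'}}.
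$$
Then $\ell_0=\eps\tau_0(D)$ with $\eps=i^n(-1)^\nu$.

We write $\lambda=-\eps R^\alpha\zeta$, where $\zeta$ lies on the arc $\Gamma=\{|\zeta|=1,\ |\arg\zeta|<\phi_0\}$. Here $\phi_0=\pi$ for even $n$ and $\phi_0=\frac\pi2$ for odd $n$. As $\nu$ takes its one or two values, these arcs cover the circle $|\lambda|=R^\alpha$ once, apart from at most two real points.

After the change $X=Rx$, the equation $(\ell_0-\lambda)y=f$ becomes, up to a constant factor in $f$,
\begin{equation}\label{eq}
(\tau_0(D)+\zeta)u=f\quad\text{in }(0,R).
\end{equation}
We use the coordinates $X_0=X$, $X_1=R-X$, the derivatives $D_\ka=d/dX_\ka$, and the notation
$$
\delta_R(X)=\operatorname{dist}(X,R\mathbb Z),\quad \omega_*=\min(1,\delta_R)^{\beta_-},\quad \omega_R(x)=\omega_*(Rx)\le\omega(x).
$$

\subsection{Factorization of the symbol}

For $\Re z>0$ and $|\arg\zeta|<\phi_0$ define
$$
\sigma_\ka(z)=z^{l_\ka}\exp\Big(\frac1{2\pi}\int_{\mathbb R}\log\Big(1+\frac\zeta{\tau_\ka(i\xi)}\Big)\frac{d\xi}{z-i\xi}\Big).
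$$
Let $S_\ka$ be this function for $\zeta=1$. By homogeneity and analytic continuation in $\zeta$, we have $\sigma_\ka(z)=\zeta^{l_\ka/\alpha}S_\ka(\zeta^{-1/\alpha}z)$. These are the Wiener--Hopf factors familiar from the theory of stable processes, cf.\ \cite{Ku}.

\begin{lem}\label{WH}
{\bf a)} $\sigma_\ka\ne0$ for $\Re z\ge0$, and $\sigma_0(z)\sigma_1(-z)=\zeta+\tau_0(z)$ on the imaginary axis.

{\bf b)} $S_\ka$ extends to $|\arg z|\le\frac{3\pi}2$ by the formula
\begin{equation}\label{cont}
S_\ka(z)=\frac{1+e^{\mp i\pi l_{\ka'}}z^\alpha}{S_{\ka'}(e^{\mp i\pi}z)},\qquad \frac\pi2\le\pm\arg z\le\frac{3\pi}2 .
\end{equation}
In this sector $S_\ka=z^{l_\ka}(1+O(|z|^{-1/2}))$ at infinity, and $S_\ka=s_0+s_1z+O(|z|^\gamma)$ at zero, with $s_0\ne0$.

{\bf c)} As $z\to+\infty$,
$$
\frac{z^{l_\ka}}{\sigma_\ka(z)}=\sum_{k=0}^{n-1}h_k(l_\ka)\Big(-\frac{\zeta^{1/\alpha}}z\Big)^k+o(z^{1-n}).
$$
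\end{lem}

\begin{proof}
On the imaginary axis the function
$$
\log(1+\tau_\ka(z))-l_\ka\log(1+z)-l_{\ka'}\log(1-z)
$$
is of class $C^\gamma$. At infinity it is $O(|z|^{-1})$, and its derivative is $O(|z|^{-2})$. Since $\log\frac z{1+z}$ belongs to the Hardy class $H^2$ of the right half-plane, $S_\ka$ equals $(1+z)^{l_\ka}$ times the exponential of the Cauchy integral of this function.

The Plemelj--Privalov theorem now gives a) for $\zeta=1$, and the estimates of b) for $\Re z\ge0$. The identity in a) yields \eqref{cont}, which carries the estimates over to the larger sector. The linear parts at zero match because they match on the imaginary axis. The zeros of $\sigma_\ka$ have arguments
\begin{equation}\label{zeros}
\frac{\arg\zeta\pm\pi(l_{\ka'}+1+2j)}\alpha,\qquad j\ge0,
\end{equation}
which lie outside $[-\frac\pi2,\frac\pi2]$. So a) holds for all $\zeta$.

To prove c), expand $(z-i\xi)^{-1}$ in powers of $z^{-1}$ and use
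$$
\int_0^\infty\xi^{k-1}\log(1+c\xi^{-\alpha})\,d\xi=\frac{\pi c^{k/\alpha}}{k\sin\frac{\pi k}\alpha},\qquad 0<k<\alpha .
$$
Since $n-1<\alpha$, we obtain
$$
\log\frac{z^{l_\ka}}{\sigma_\ka(z)}=\sum_{k=1}^{n-1}\frac1k\,\frac{\sin\frac{\pi kl_\ka}\alpha}{\sin\frac{\pi k}\alpha}\Big(-\frac{\zeta^{1/\alpha}}z\Big)^k+o(z^{1-n}).
$$
It remains to apply Proposition~\ref{schur}.
\end{proof}

Split $\Gamma$ into two short \emph{end arcs} and a \emph{middle arc}. Any given $\zeta\in\Gamma$ may be put on the middle arc. By \eqref{zeros}, for each of these arcs there is a contour $\mathcal C=\{\arg z=\pm(\frac\pi2+\phi)\}$, with small $\phi>0$, separated from the zeros of $\sigma_\ka$ and having the following property.

On an end arc with $l_\ka\ge l_{\ka'}$, the function $\sigma_\ka$ has exactly one zero $\rho$ between $\mathcal C$ and the imaginary axis. In all other cases it has none. This zero is simple, and it is the same for both $\ka$ if $n$ is even. We have $|\rho|=1$ and $\rho=\mathrm{const}\cdot\zeta^{1/\alpha}$. It tends to $\pm i$ at the endpoint of $\Gamma$, and $-\Re\rho$ is comparable to the distance from $\zeta$ to this endpoint.

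Put $\ee_\ka(X)=e^{\rho X}$ if $\sigma_\ka$ has this zero, and $\ee_\ka=0$ otherwise. Put $E=e^{\rho R}$ on the end arcs and $E=0$ on the middle one. For $j=1,2$ let
$$
\Lambda_j(X)=X^{j\beta_-}\ \ (X\le1),\qquad \Lambda_j(X)=X^{-1-\gamma}\ \ (X>1).
$$
We write $\psi\in\VV_\ka$ if $\psi(X)=c(\zeta)\ee_\ka(X)+O(\Lambda_1(X))$ for $X>0$, uniformly in $\zeta$, with $c$ smooth on the closed arc.

Let $\varphi_\ka$, $k_\ka$ and $g$ be the convolution kernels of $\sigma_\ka(D)^{-1}$, $\sigma_{\ka'}(-D)\sigma_\ka(D)^{-1}$ and $(\zeta+\tau_0(D))^{-1}$, respectively. For $X>0$ we move the contour in the inverse Laplace transform to $\mathcal C$. The residue is a multiple of $\ee_\ka$. The linear part of the symbol at zero contributes nothing to the integral over $\mathcal C$, because polynomials integrate to zero. Therefore Lemma~\ref{WH} gives
\begin{equation}\label{kernels}
\begin{gathered}
\varphi_\ka^{(j)}\in\VV_\ka\quad(j<\nu_\ka),\qquad k_\ka=r_\ka\ee_\ka+\tilde k_\ka,\\
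g(X)=c\,\ee_\ka(|X|)+O\big((1+|X|)^{-1-\gamma}\big).
\end{gathered}
\end{equation}
In the last formula $\ka=0$ for $X>0$ and $\ka=1$ for $X<0$. For $\beta=0$ the bound on $\varphi^{(j)}_\ka$ near zero holds because $\varphi_\ka$ is a sum of exponentials.

For $X\ge1$, the $j$-th derivatives of $\tilde k_\ka$ and of the remainder of $\varphi_\ka$ are $O(X^{-1-\gamma-j})$, for every $j$. Hence integration by parts gives
\begin{equation}\label{avg}
\int_0^\infty\ee_{\ka'}(t)\varphi_\ka(\,\cdot+t)\,dt\in\VV_\ka .
\end{equation}

\subsection{Formula for the solutions}

For $f\omega_*\in L^1(0,R)$ put $F_\ka(t)=\int_0^R\varphi_{\ka'}(t+Y_\ka)f(Y)\,dY$.

\begin{lem}\label{rep}
Let $R\ge1$ and $\zeta\in\Gamma$. The solutions $u\in L^2(0,R)$ of \eqref{eq} are exactly the functions
\begin{equation}\label{u}
u=g*f+\sum_\ka\Big(P_\ka(D)\varphi_\ka(X_\ka)-\int_0^\infty\varphi_\ka(X_\ka+t)(F_\ka+H_\ka)(t)\,dt\Big),
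\end{equation}
where $P_\ka(z)=\sum_{i<\nu_\ka}c_{\ka,i}z^{\nu_\ka-1-i}$ are polynomials and $H_\ka\in L^1(0,\infty)$ satisfy
\begin{equation}\label{H}
H_\ka(t)=P_{\ka'}(D)k_{\ka'}(R+t)-\int_0^\infty k_{\ka'}(R+t+s)(F_{\ka'}+H_{\ka'})(s)\,ds .
\end{equation}
Put $c_{\ka,\nu_\ka+j}=(-1)^j(F_\ka+H_\ka)^{(j)}(0)$ for $0\le j<\nu_{\ka'}$. Then $u/\omega_*$ is bounded and, as $z\to+\infty$,
\begin{equation}\label{J}
\begin{gathered}
\int_0^Re^{-zX_\ka}u\,dX=\sum_{d=0}^{n-1}\frac{J_{\ka,d}}{z^{\beta+d+1}}+o(z^{-\beta-n}),\\
J_{\ka,d}=\sum_{i=0}^d(-\zeta^{1/\alpha})^{d-i}h_{d-i}(l_\ka)\,c_{\ka,i}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
We work in the space of finite sums of derivatives of $L^1(\mathbb R)$ functions. All our multipliers act in this space, since their symbols, divided by a high power of $1+\xi^2$, belong to $W^1_2(\mathbb R)$. The operators $\sigma_\ka(D_\ka)^{\pm1}$ preserve supports in the half-lines $\{X_\ka\ge\mathrm{const}\}$.

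Extend $u$ and $f$ by zero. Equation \eqref{eq} means that
$$
\sigma_0(D_0)\sigma_1(D_1)u=f+f_0+f_1,
$$
where $f_\ka$ is supported in $\{X_\ka\le0\}$. Equivalently,
\begin{equation}\label{ansatz}
u=g*f+\sum_\ka\sigma_\ka(D_\ka)^{-1}\eta_\ka,
\end{equation}
where $\eta_\ka=\sigma_{\ka'}(D_{\ka'})^{-1}f_\ka$ is supported in $\{X_\ka\le0\}$.

Applying $\sigma_\ka(D_\ka)$ to \eqref{ansatz}, we get $\sigma_\ka(D_\ka)u=\eta_\ka+W_\ka$, where
$$
W_\ka(X_\ka)=(F_\ka+H_\ka)(-X_\ka)\quad\text{for }X_\ka<R.
$$
Here $H_\ka(t)$ is the value at $X_{\ka'}=R+t$ of the convolution of $k_{\ka'}$ with $\eta_{\ka'}$. It is smooth for $t>-R$.

A distribution of the form \eqref{ansatz} vanishes for $X_\ka<0$ if and only if $\sigma_\ka(D_\ka)u$ does. This happens if and only if
$$
\eta_\ka=P_\ka(D_\ka)\dirac-\mathbf 1_{\{X_\ka<0\}}W_\ka
$$
for some polynomial $P_\ka$. Substituting this into \eqref{ansatz} and into the definition of $H_\ka$ gives \eqref{u} and \eqref{H}.

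The Laplace transform $U_\ka$ of $u$ in the variable $X_\ka$ satisfies
\begin{equation}\label{lap}
\sigma_\ka(z)U_\ka(z)=P_\ka(z)+\int_0^{R/2}e^{-zX}W_\ka(X)\,dX+O(e^{-cz}),\qquad z\to+\infty.
\end{equation}
If $u\in L^2$, then $U_\ka=o(z^{-1/2})$. Thus $\deg P_\ka<l_\ka-\frac12$, that is, $\deg P_\ka<\nu_\ka$. Conversely, under this restriction $P_\ka(D)\varphi_\ka\in L^2$, and \eqref{ansatz} is a function from $L^2$. It is $O(\omega_*)$ by \eqref{kernels}.

Finally, we integrate by parts $\nu_{\ka'}-1$ times in \eqref{lap}. The last derivative of $W_\ka$ tends to its value at zero in the sense of Abel means. This follows by dominated convergence from
$$
z\int_0^Ye^{-zX}(Y-X)^{\beta_-}dX\le CY^{\beta_-}.
$$
Hence $\sigma_\ka U_\ka=\sum_{i<n}c_{\ka,i}z^{\nu_\ka-1-i}+o(z^{-\nu_{\ka'}})$. Lemma~\ref{WH}c) gives \eqref{J}.
\end{proof}

After scaling, the boundary conditions take the form
\begin{equation}\label{sbc}
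a_jJ_{0,d_j}+(-1)^{d_j}b_jJ_{1,d_j}+\sum_{d<d_j}R^{d-d_j}\big(a_{jd}J_{0,d}+(-1)^db_{jd}J_{1,d}\big)=0 .
\end{equation}
Let $\WW(\zeta)$ be the matrix with which the $n$ free coefficients $c_{\ka,i}$, $i<\nu_\ka$, enter the first two terms of \eqref{sbc}, the other $c_{\ka,i}$ being regarded as given. By \eqref{J}, $\det\WW=\pm\zeta^{\mathrm{const}}\Delta_\nu$.

\begin{remark}\label{birk}
For $\beta=0$, the functions $\varphi_\ka^{(j)}$, $j<\nu_\ka$, form a basis of the solutions that decay away from the endpoint $\ka$. Passing to the basis of exponentials turns $\WW$ into Birkhoff's matrix, up to non-zero factors in the rows.
\end{remark}

\subsection{Asymptotics of the Green function}

Put
$$
T_\ka(X,Y)=\int_0^\infty\varphi_\ka(X+t)\varphi_{\ka'}(Y+t)\,dt.
$$

\begin{lem}\label{green}
Let \eqref{bc} be regular. There is a finite set $Z\subset\mathbb R/2\pi\mathbb Z$ such that, for large admissible $R$ and all $\zeta\in\Gamma$, the problem \eqref{eq}, \eqref{sbc} is uniquely solvable. Its Green function is continuous in the open square, and
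\begin{multline}\label{G}
\GG(X,Y)=g(X-Y)-\sum_\ka T_\ka(X_\ka,Y_\ka)+\sum_{\ka,\iota}\sum_{\psi,\chi}C\,\psi(X_\ka)\chi(Y_\iota)\\
+O\big(R^{-\gamma}\omega_*(X)\omega_*(Y)\big).
\end{multline}
Here $\psi$ and $\chi$ run over finite families in $\VV_\ka$ and $\VV_{\iota'}$, respectively, which do not depend on $R$. Each coefficient has the form $C=C^0(\zeta,E)+O(1/R)$. The function $C^0$ is determined by $a_j,b_j,d_j$, is smooth in $\zeta$ and rational in $E$, and satisfies $C^0(\zeta,E)=C^0(\zeta,0)+O(|E|)$. On the middle arc admissibility is not needed.
\end{lem}

\begin{proof}
Write $H_\ka=A_\ka\ee_{\ka'}+B_\ka$, omitting $A_\ka$ if $\ee_{\ka'}=0$. Then \eqref{H} splits into
\begin{align}
A_\ka&=r_{\ka'}E\Big(P_{\ka'}(\rho)-\int_0^\infty e^{\rho s}(F_{\ka'}+H_{\ka'})(s)\,ds\Big),\label{A}\\
B_\ka(t)&=P_{\ka'}(D)\tilde k_{\ka'}(R+t)-\int_0^\infty\tilde k_{\ka'}(R+t+s)(F_{\ka'}+H_{\ka'})(s)\,ds.\label{Bq}
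\end{align}
We use the norm
$$
\|B\|=\sum_\ka\max_{j\le n}\ \sup_{t\ge0}R\,(1+t/R)^{1+\gamma}|B_\ka^{(j)}(t)|.
$$
It controls $\int|B_\ka|$ and $R|B_\ka^{(j)}(0)|$, and it is finite for every solution of \eqref{H}. Let $v$ be the vector formed by the free coefficients and the numbers $A_\ka$. Put $\|f\|=\int|f|\omega_*$.

By \eqref{kernels}, $F_\ka$ is the sum of a multiple of $\ee_{\ka'}$ and a summable function, both of size $O(\|f\|)$. In \eqref{Bq} we integrate the exponentials by parts. The right-hand side and its first $n$ derivatives are then bounded by
$$
C(R+t)^{-1-\gamma}(|v|+\|B\|+\|f\|).
$$
So for large $R$ equation \eqref{Bq} determines $B$ uniquely, and
\begin{equation}\label{Bsmall}
\|B\|\le CR^{-\gamma}(|v|+\|f\|).
\end{equation}

Now \eqref{sbc} and \eqref{A} form a square system
$$
Mv=b(f)+O(R^{-\gamma})(|v|+\|f\|).
$$
The components of $b(f)$ are linear combinations of the numbers $F_\iota^{(j)}(0)$ and $\int\ee_\iota F_\iota$. By \eqref{kernels} and \eqref{avg}, these numbers have the form $\int\chi(Y_\iota)f\,dY$ with $\chi\in\VV_{\iota'}$.

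Further, $M=M^0(\zeta,E)+O(1/R)$, where $M^0$ is smooth in $\zeta$ and affine in $E$. For $E=0$ it is block triangular, with diagonal blocks $\WW$ and $I$. Thus $\det M^0$ is a polynomial in $E$ whose constant term is separated from zero.

Let $\zeta_*$ be an endpoint of $\Gamma$, at which $\rho=\pm i$. Include in $Z$ all $R$ such that $\det M^0(\zeta_*,se^{\pm iR})=0$ for some $s\in[0,1]$. This gives finitely many points modulo $2\pi$.

If $|\zeta-\zeta_*|\ge L/R$ with $L$ large, then $E$ is small. If $|\zeta-\zeta_*|\le L/R$, then $E=se^{\pm iR}+O(1/R)$ with $s\in[0,1]$. In both cases $M^{-1}$ is uniformly bounded for admissible $R$. This proves unique solvability.

The same estimates apply to $f=\dirac_Y$, with $\|f\|=\omega_*(Y)$, and the solution depends continuously on $Y$. Substituting it into \eqref{u} gives \eqref{G}.
\end{proof}

Separating the exponentials in $T_\ka$, we see that it is a sum of two products of the type occurring in \eqref{G} and a term $O((1+X+Y)^{-1-\gamma})$. Put $s=\delta_R(X)+\delta_R(Y)$. Then
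\begin{equation}\label{pt}
|\GG(X,Y)-g(X-Y)|\le C\omega_*(X)\omega_*(Y)\big(e^{cs\Re\rho}+(1+s)^{-\gamma}\big),
\end{equation}
where the exponential is absent on the middle arc. Integrating in $\zeta$ and using \eqref{kernels}, we get
\begin{equation}\label{int}
\int_\Gamma|\GG-g|\,|d\zeta|\le\frac{C\omega_*(X)\omega_*(Y)}{1+s},\qquad
\int_\Gamma|\GG|\,|d\zeta|\le\frac{C\omega_*(X)\omega_*(Y)}{1+\delta_R(X-Y)} .
\end{equation}

We also need the estimate
\begin{equation}\label{der}
|D^kK\GG(\,\cdot\,,Y)|\le C\omega_*(Y),\qquad k\le n-2.
\end{equation}
Since $|\rho|=1$ and $\gamma>1$, formula \eqref{G} shows that the primitive of $\GG(\cdot,Y)$ is $O(\omega_*(Y))$. For a test function $\chi$, the function $K\chi$ is bounded and has a summable derivative. Hence the pairings of $K\GG(\cdot,Y)$ with the translates of $\chi$ are $O(\omega_*(Y))$.

By the equation, $D^nK\GG(\cdot,Y)$ is a measure of mass $O(\omega_*(Y))$ on each unit subinterval. Choose $n$ test functions dual to the polynomials of degree less than $n$, and apply Taylor's formula. This gives \eqref{der}, together with the continuity of $D^kK\GG$ in the open square.

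\subsection{Lower-order terms and equiconvergence}

We have $G_0(x,y,\lambda)=\eps^{-1}R^{1-\alpha}\GG(Rx,Ry)$. Put $V=\ell-\ell_0$. By \eqref{pt} and \eqref{der},
$$
|V_xG_0(x,y,\lambda)|\le Cv_R(x)\omega_R(y),\qquad v_R=R^{-1}\sum_k|p_k|+R^{1-\alpha}|q_0|\omega_R .
$$
Since $\int v_R\omega_R\to0$, the operator $I+VG_0$ is invertible in $L^1_{\omega_R}$ by the Neumann series. The kernel of $(I+VG_0)^{-1}VG_0$ obeys the same bound. Therefore
$$
G=G_0-G_0(I+VG_0)^{-1}VG_0
$$
exists, is continuous in the open square, and is $O(R^{1-\alpha}\omega(x)\omega(y))$.

In particular, the resolvent of $\LL$ is a Hilbert--Schmidt operator, and the spectrum is discrete. The resolvent stays bounded as $\lambda$ approaches a real point of the circle, so these points are regular as well. This proves the second paragraph of Theorem~\ref{regular}.

By \eqref{int},
$$
\int_{|\lambda|=R^\alpha}|G-G_0|\,|d\lambda|\le C\omega(x)\omega(y)\int_0^1\frac{\sum_k|p_k|\omega_R+R^{2-\alpha}|q_0|\omega_R^2}{1+R\,\delta(x-t)}\,dt .
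$$
For a fixed summable numerator, such an integral tends to zero uniformly in $x$. This settles the terms with $p_k$, and also the term with $q_0$ if $\alpha\ge2$. If $\alpha<2$, H\"older's inequality bounds the last term by $C\|q_0\|_rR^{1-\alpha+1/r}\to0$. Theorem~\ref{equi}.1 is proved.

It now suffices to prove the other two statements for $\LL_0$. The kernel of its Riesz projection is
\begin{equation}\label{theta}
\theta^0_R(x,y)=\frac R{2\pi i}\sum_\nu\int_\Gamma\GG(Rx,Ry)\,d\zeta ,
\end{equation}
where the sum runs over the distinct values of $\nu$. The term $g$ contributes exactly $\frac{\sin R(x-y)}{\pi(x-y)}$.

Let $x$ lie in a compact subset of $(0,1)$. For each product in \eqref{G}, including those coming from $T_\ka$, the quantity $R\int|\psi(Rx_\ka)|\,|d\zeta|$ is bounded. On the other hand, $\int\chi(Ry_\iota)f(y)\,dy\to0$ uniformly in $\zeta$. For the exponential part of $\chi$ this is the uniform Riemann--Lebesgue lemma \cite[Proposition~1]{NSZ}, and for the rest it is dominated convergence. The remaining terms contribute $O(R^{1-\gamma})$. This proves Theorem~\ref{equi}.2.

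Finally, let $p$ be as in Theorem~\ref{equi}.3. The kernel
$$
\frac{\min(1,X)^{\beta_-}\min(1,Y)^{\beta_-}}{1+X+Y}
$$
defines a bounded operator in $L^p(0,\infty)$, because it is dominated by Hilbert's kernel plus three kernels of rank one. By \eqref{int} and the theorem of M.~Riesz, the operators $S_R$ are uniformly bounded in $L^p$.

For bounded $f$, the difference in Theorem~\ref{equi}.2 tends to zero pointwise and is bounded in $L^{p_1}$ for some $p_1>p$. Hence it tends to zero in $L^p$. By density, $S_Rf\to f$ in $L^p$ for every $f\in L^p$. Convergence almost everywhere follows from the Carleson--Hunt theorem.\hfill$\square$

\subsection{Necessity of the regularity condition}

Take $\zeta$ corresponding to $\lambda\in i\mathbb R$ and put it on the middle arc. For regular conditions, \eqref{kernels} and \eqref{pt} show that $\GG$ is uniformly bounded in $L^2(0,R)$, since $\gamma>1$. This is the resolvent estimate of Theorem~\ref{regular}.

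For the converse, choose fixed test functions $f_{\ka,j}$ of the variable $Y_\ka$, biorthogonal to the linearly independent functions $\varphi_{\ka'}^{(j)}$, $j<\nu_{\ka'}$. Let $f=\sum t_{\ka,j}f_{\ka,j}$. By \eqref{J} and \eqref{Bsmall}, the linear map
\begin{equation}\label{onto}
(P_0,P_1,t)\mapsto(J_{\ka,d})\in\mathbb C^{2n}
\end{equation}
differs by $O(1/R)$ from a fixed isomorphism.

Suppose that $\Delta_\nu=0$. Take $(P_0,P_1)\ne0$ in the kernel of $\WW$, and $t=0$. Then \eqref{sbc} holds up to $O(1/R)$. Since the leading forms are independent, a correction of size $O(1/R)$ in $(P_0,P_1,t)$ makes \eqref{sbc} exact. By \eqref{u} we then have $\|u\|_2\ge c$, while $\|f\|_2=O(1/R)$. So the resolvent estimate fails.

It remains to describe the self-adjoint extensions. Let $\LL_{\min}$ be the closure of $\ell_0|_{C_0^\infty}$ and $\LL_{\max}=\LL_{\min}^*$. By Lemma~\ref{rep} and \eqref{Bsmall}, the homogeneous solutions are parametrized by $(P_0,P_1)$. Thus the deficiency indices are $(n,n)$.

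The $2n$ boundary values are continuous in the graph norm, by the Banach--Steinhaus theorem applied successively to \eqref{jets}. They vanish on $C_0^\infty$, and they are independent by \eqref{onto}. So their common kernel is the domain of $\LL_{\min}$. Hence every self-adjoint extension is given by conditions \eqref{bc}. They are regular, because a self-adjoint operator satisfies the resolvent estimate. Theorem~\ref{regular} is proved.\hfill$\square$

\section{Proof of Theorems~\ref{trace} and~\ref{special}}\label{s3}

\subsection{Reduction to the half-line}

Let $G_t$ be the Green function of $\LL+t\mathbb Q$, $0\le t\le1$. Let $\theta_{R,t}$ be the kernel of its Riesz projection. All the preceding estimates are uniform in $t$. The number of eigenvalues inside the circle equals $\int\theta_{R,t}(x,x)\,dx$, so it does not depend on $t$.

The sum of these eigenvalues is the trace of a finite-rank operator:
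$$
\Sigma(t)=-\frac1{2\pi i}\oint\lambda\int_0^1G_t(x,x,\lambda)\,dx\,d\lambda .
$$
We use the kernel identities $\partial_tG_t=-G_tqG_t$ and $\partial_\lambda G_t=G_tG_t$, and integrate by parts:
$$
\Sigma'(t)=\frac1{2\pi i}\oint\lambda\,\partial_\lambda\int_0^1q(x)G_t(x,x,\lambda)\,dx\,d\lambda=\int_0^1q(x)\theta_{R,t}(x,x)\,dx .
$$
By Theorem~\ref{equi}.1, we may replace $\theta_{R,t}$ by $\theta_R^0$ with an error $o(1)$. Therefore
\begin{equation}\label{first}
\sum_{|\lambda_N|<R^\alpha}(\mu_N-\lambda_N-\bar q)=\int_0^1(q(x)-\bar q)\,\theta^0_R(x,x)\,dx+o(1).
\end{equation}

Now put $Y=X$ in \eqref{G}. Denote by $\mathcal G_\ka(X_\ka)$ the sum of $-T_\ka$ and of the products with $\iota=\ka$, taken with the coefficients $C^0(\zeta,0)$. It does not depend on $R$, and
$$
\mathcal G_\ka(X)=c(\zeta)\,\ee_0(X)\ee_1(X)+O(\Lambda_2(X)).
$$
In a product with $\iota\ne\ka$, the two exponentials multiply to the constant $E$. Also, $|\ee_\ka(X_\ka)|\le|E|^{1/2}$ for $X_\ka\ge R/2$. Hence
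\begin{multline}\label{diag}
\GG(X,X)=g(0)+E\,\Omega+\sum_\ka\Big(\mathcal G_\ka(X_\ka)+\Omega_\ka\,\ee_0(X_\ka)\ee_1(X_\ka)\Big)\\
+O\big(|E|^{1/2}+R^{-1}\big)\sum_\ka\Lambda_2(X_\ka)+O\big(R^{-\gamma}\omega_*^2\big).
\end{multline}
Here $\Omega=\Omega^0(\zeta,E)+O(1/R)$ and $\Omega_\ka=O(|E|+1/R)$ do not depend on $X$.

Multiply \eqref{diag} by $q(X/R)$ and integrate in $X$ and $\zeta$. Note that $\int_\Gamma|E|^{1/2}|d\zeta|=O(1/R)$. The last term contributes $O(R^{1-\gamma})$. The one before it contributes $O(1/R)$, by Proposition~\ref{layer}. The terms with $\Omega_\ka$ contribute $o(1)$, because $R\int|\Omega_\ka|\,|d\zeta|$ is bounded and the uniform Riemann--Lebesgue lemma applies.

Applying Proposition~\ref{layer} to $\mathcal G_\ka$, we obtain from \eqref{theta}
\begin{equation}\label{gen}
\int_0^1q\,\theta_R^0(x,x)\,dx=\bar q\Big(\frac R\pi+\Omega_R\Big)+\sum_\ka\mathfrak c_\ka\big(\psi_\ka(0+)+\bar q\big)+o(1),
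\end{equation}
where
\begin{equation}\label{cdef}
\Omega_R=\frac R{2\pi i}\sum_\nu\int_\Gamma E\,\Omega^0\,d\zeta,\qquad
\mathfrak c_\ka=\frac1{2\pi i}\sum_\nu\int_\Gamma\int_0^\infty\mathcal G_\ka(X)\,dX\,d\zeta .
\end{equation}
Together with \eqref{first}, this gives \eqref{main} with the coefficients \eqref{cdef}.

For $q=1$, formula \eqref{gen} counts the eigenvalues. Along $R=R_0+2\pi k$, the numbers $\Omega_R$ converge. To see this, write the distance from $\zeta$ to the endpoint as $t/R$ and use dominated convergence. So the number of eigenvalues, being an integer, equals $2k+\mathrm{const}$ for large $k$.

\subsection{Calculation of the coefficients}

For $E=0$, equation \eqref{A} gives $A_\ka=0$. So $\mathcal G_\ka$ consists of $-T_\ka$ and of the terms coming from $P_\ka$.

\paragraph{The term $T_\ka$.}
We have $\int_0^\infty T_\ka(X,X)\,dX=I:=\int_0^\infty X\varphi_0\varphi_1\,dX$. By homogeneity we may assume $\zeta>0$. Put $L_\ka=\sigma_\ka'/\sigma_\ka$. Lemma~\ref{WH} and homogeneity give
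\begin{equation}\label{euler}
\begin{gathered}
\frac1{\sigma_\ka(z)\sigma_{\ka'}(-z)}=\partial_\zeta\log\sigma_\ka(z)+\partial_\zeta\log\sigma_{\ka'}(-z),\\
\alpha\zeta\,\partial_\zeta\log\sigma_\ka(z)=l_\ka-zL_\ka(z).
\end{gathered}
\end{equation}
The last expression is $O(|z|^{-1/2})$ for $\Re z\ge0$. By Parseval's identity, for either $\ka$,
$$
\alpha\zeta I=\frac{\alpha\zeta}{2\pi i}\int_{i\mathbb R}\frac{L_\ka(z)\,dz}{\sigma_\ka(z)\sigma_{\ka'}(-z)}=\frac1{2\pi i}\int_{i\mathbb R}L_\ka(z)\big(l_{\ka'}+zL_{\ka'}(-z)\big)\,dz .
$$
The omitted term is analytic in the right half-plane and integrates to zero.

Add the formulas for $\ka=0$ and $\ka=1$, replacing $z$ by $-z$ in the second one. The products $L_0(z)L_1(-z)$ cancel. Since $\frac1{2\pi i}\,\mathrm{v.p.}\!\int_{i\mathbb R}L_\ka\,dz=\frac{l_\ka}2$, we find
\begin{equation}\label{I}
I=\frac{l_0l_1}{2\alpha\zeta}.
\end{equation}

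\paragraph{The terms coming from $P_\ka$.}
Let $y_i=\varphi_\ka^{(k)}$, where $k=\nu_\ka-1-i$. The integral of these terms over the diagonal is the sum over $i<\nu_\ka$ of the coefficient $c_{\ka,i}$ produced by the source $f=y_i(X_\ka)$.

By \eqref{lap}, the boundary values generated by this source are the coefficients at $+\infty$ of
$$
\frac1{\sigma_\ka(z)}\,\mathcal P\Big[\frac{z^k}{\sigma_\ka(z)\sigma_{\ka'}(-z)}\Big],
$$
where $\mathcal P$ is the Cauchy projection onto functions analytic in the right half-plane. By \eqref{euler} and Liouville's theorem, $\mathcal P[\dots]$ differs from $z^k\partial_\zeta\log\sigma_\ka(z)$ by a polynomial of degree less than $k$. So the displayed function equals $-\partial_\zeta(z^k/\sigma_\ka)$ plus a combination of the functions $z^{k'}/\sigma_\ka$ with $k'<k$.

Consequently, the leading boundary forms produce the column $(\ka,i)$ of $-\partial_\zeta\WW$, plus a combination of the columns $(\ka,i')$ of $\WW$ with $i'>i$. These last columns do not affect $c_{\ka,i}$. Thus $c_{\ka,i}$ is the diagonal entry of $\WW^{-1}\partial_\zeta\WW$ with index $(\ka,i)$.

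The entry $\WW_{j,(\ka,i)}$ is homogeneous in $\zeta$ of degree $(d_j-i)/\alpha$. By Cramer's rule,
$$
w_{\ka,j}:=\sum_{i<\nu_\ka}\WW_{j,(\ka,i)}(\WW^{-1})_{(\ka,i),j}
$$
equals $a_j\partial_{a_j}\log\Delta_\nu$ for $\ka=0$, and $w_{0,j}+w_{1,j}=1$. Taking \eqref{I} into account, we get
$$
\int_0^\infty\mathcal G_\ka\,dX=\frac1{\alpha\zeta}\Big(\sum_jw_{\ka,j}d_j-\frac{\nu_\ka(\nu_\ka-1)}2-\frac{l_0l_1}2\Big).
$$
By \eqref{cdef}, $\alpha\mathfrak c_\ka$ is the mean of the bracket over the values of $\nu$. The mean of $\frac12(\nu_\ka(\nu_\ka-1)+l_0l_1)$ is
$$
\frac{n(n-1)}4+\frac{n\beta+\beta^2}2=\frac{n(n-1)}4+\frac{\alpha^2-n^2}8 .
$$
This proves \eqref{coef}, and with it Theorem~\ref{trace}.\hfill$\square$

\subsection{Special boundary conditions}

Expand \eqref{Delta} along the first $\nu$ columns. By Proposition~\ref{schur}, a minor $\det[h_{d_j-i}(\nu+\beta)]$ with distinct $d_j$ is non-zero, and it is positive if the $d_j$ increase.

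In cases 1a and 1b the expansion has a single term. It is the product of two such minors, of the numbers $a_j$ with $j<\nu$, and of the numbers $b_j$ with $j\ge\nu$, up to sign. This gives regularity and the values of $w_j$.

In case 1a, replace $E$ by $-E$ and change the signs of $P_1$, $A_1$, $F_1$. This preserves the system with matrix $M^0$. Hence $Z$ is $\pi$-periodic and $E\,\Omega^0$ is even in $E$. By \eqref{gen}, the disc $|\lambda|<(R_0+\pi k)^\alpha$ contains $k+\mathrm{const}$ eigenvalues. So no grouping of terms is needed.

If $y$ belongs to the domain of the Friedrichs extension, then its zero extension lies in $W_2^{\alpha/2}(\mathbb R)$. The integrals in \eqref{jets} are then $o(z^{-(\alpha+1)/2})$. Thus $y^{[d]}(0)=y^{[d]}(1)=0$ for $d<m$. The operator defined by these conditions extends the Friedrichs operator and has a common regular point with it, so the two coincide. Now \eqref{coef} gives $\mathfrak c_0=\mathfrak c_1=-\frac\alpha8$, which is \eqref{dir}.

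In case 2 the signs in the Laplace expansion cancel the factors $(-1)^{d_j}$. We obtain
$$
\Delta_\nu=\pm\vartheta^{n-\nu}\prod_ja_j\sum_{|S|=\nu}M(S)M(S^c),
$$
where $S\subset\{0,\dots,n-1\}$ and $M(S)=\det[h_{j-i}(|S|+\beta)]_{j\in S,\,i<|S|}>0$. So the conditions are regular. The number $a_j\partial_{a_j}\log\Delta_\nu$ is the share of the sets $S\ni j$ in this sum. Passing to complements shows that the shares for $\nu$ and $n-\nu$ add up to one. Hence $w_j=\frac12$.\hfill$\square$

\section{Proof of Theorem~\ref{complete}}\label{s4}

Now $l_0=l_1=l=\frac\alpha2$ is not an integer, and we omit the index $\ka$ in $\sigma$, $S$, $k$. Fix $\zeta\in\Gamma$ and put it on the middle arc.

For $f=0$ and large $R$, equation \eqref{H} determines $H_\ka$ from $(P_0,P_1)$. Then \eqref{sbc} becomes an $n\times n$ system. Let $\Xi(R)$ be its determinant. We shall prove the following alternative:
\begin{equation}\label{alt}
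\text{either }\ \Xi(R)=0\ \text{ for all large }R,\quad\text{or }\ |\Xi(R)|\ge cR^{-N}\ \text{ for all large }R.
\end{equation}
Thus $\Xi$ cannot be exponentially small without vanishing. The proof uses two known ideas: quasi-analyticity in logarithmic domains \cite{Il}, and \'Ecalle's alien differentiation \cite{Ec}. No results of these theories are needed.

\subsection{The determinant as a functional of the kernel}

The symbol of $k$ equals $\sigma(-z)^2/(\zeta+\tau_0(z))$. In the inverse Laplace transform put $z=-s$, and turn both halves of the contour to a ray $\arg s=\theta$, $|\theta|<\frac\pi2$. This gives
$$
k(X)=\int e^{-sX}d\mm(s),\qquad \mm=\mm^\theta+\sum_{a\in\Pi}c_a\dirac_a ,
$$
with some constants $c_a$. Here $d\mm^\theta=\varrho(s)\,ds$ along the ray,
$$
\varrho(s)=\frac{\sin\pi l}\pi\,\frac{\sigma(s)^2s^\alpha}{(\zeta+e^{i\pi l}s^\alpha)(\zeta+e^{-i\pi l}s^\alpha)},
$$
and $\Pi$ is the finite set of poles of $\varrho$ in the half-plane $\Re s>0$. The ray is chosen to avoid $\Pi$.

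Since $l\notin\mathbb Z$, all these poles are simple and have non-zero residues. They lie on the unit circle, so they have distinct arguments. This is where we use $\beta\ne0$.

For $\varsigma=\pm1$ and rational functions $U,V$ with poles in $-\Pi$, define
$$
\langle U,V\rangle_\varsigma[\mm]=\sum_{N\ge1}\varsigma^N\int\frac{U(s_1)V(s_N)}{(s_1+s_2)\cdots(s_{N-1}+s_N)}\prod_{i=1}^Ne^{-Rs_i}\,d\mm(s_i).
$$
On the support of $\mm$ we have $|s+s'|\ge c|ss'|^{1/2}$. On the ray we have $|\varrho(s)|\le C|s|^\alpha$. So the series converges geometrically for large $R$, provided the numbers $x_a=c_ae^{-Ra}$ lie in a small fixed polydisc. It is a holomorphic function of the $x_a$, bounded uniformly in $R$.

Let $\mathfrak B$ be the algebra generated by these functionals, the constants, and $1/R$. Solving \eqref{H} by iteration, we see that each $H_\ka^{(j)}(0)$ is a linear combination of such functionals, with $U$ and $V$ polynomials. The two values of $\varsigma$ separate the even iterations from the odd ones. Hence $\Xi=\Phi_0[\mm]$ for some $\Phi_0\in\mathfrak B$.

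The algebra is closed under the derivatives $\partial_a=\partial/\partial x_a$. Indeed, placing one of the variables $s_i$ at $a$ splits the chain in two, so that
$$
\partial_a\langle U,V\rangle_\varsigma=\varsigma\big(U(a)+\langle U,U_a\rangle_\varsigma\big)\big(V(a)+\langle U_a,V\rangle_\varsigma\big),\qquad U_a(s)=\frac1{s+a}.
$$

\begin{lem}\label{qa}
For each $\Phi\in\mathfrak B$, the function $\Phi[\mm^\theta]$ of $R$ satisfies the alternative \eqref{alt}.
\end{lem}

\begin{proof}
By \eqref{cont}, $S(e^{i\pi}z)=(1+e^{i\pi l}z^\alpha)/S(z)$. Iterating this relation in both directions continues $S$ to the Riemann surface of the logarithm for $|z|<\frac12$. It also gives
$$
|\log S(z)|\le C+C|z|^\alpha|\arg z|.
$$
So $|\varrho(s)|\le C|s|^\alpha$ in the domain
$$
\mathcal O=\{s:\ |s|^\alpha(1+|\arg s|)<c\}
$$
of this surface, if $c$ is small.

Near zero, $\log(1+|\xi|^\alpha)$ is a series in the powers $|\xi|^{k\alpha}$. The Cauchy integral of such a power, smoothly cut off, is $z^{k\alpha}(c+c'\log z)$ plus a smooth function. Therefore $\varrho$ has a complete asymptotic expansion at zero in the functions $s^{j+k\alpha}\log^is$, with finitely many terms of each order.

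We claim that
$$
\Phi[\mm^\theta]=c_0+\int_0^{e^{i\theta}\infty}e^{-Rt}\hat\Phi(t)\,dt,
$$
where $\hat\Phi$ has the following properties:
\begin{itemize}
\item[(i)] it is analytic near the ray and grows at most exponentially along it;
\item[(ii)] it is analytic and bounded in $\mathcal O$;
\item[(iii)] along the ray it has an expansion at zero of the same type as $\varrho$.
\end{itemize}
For $\Phi=1/R$ we have $\hat\Phi=1$. For $\Phi=\langle U,V\rangle_\varsigma$ the substitution $s_i=ty_i$, $\sum y_i=1$, gives
$$
\hat\Phi(t)=\sum_{N\ge1}\varsigma^N\int\frac{U(ty_1)V(ty_N)}{(y_1+y_2)\cdots(y_{N-1}+y_N)}\prod_{i=1}^N\varrho(ty_i)\,dy,
$$
with integration over the simplex. The $N$-th term is bounded by
$$
(1+|t|)^M\,\frac{(C|t|^\alpha)^N}{\Gamma(N\alpha)},
$$
both near the ray and in $\mathcal O$. This proves (i) and (ii). Termwise integration of the expansion of $\varrho$ proves (iii). Products in $\mathfrak B$ correspond to the convolution
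$$
t\int_0^1\hat\Phi_1(ty)\hat\Phi_2(t-ty)\,dy,
$$
which preserves (i)--(iii). The claim follows.

If $c_0\ne0$, or if the expansion in (iii) is non-trivial, then Watson's lemma gives $|\Phi[\mm^\theta]|\ge cR^{-N}$.

Otherwise $\hat\Phi(t)=O(|t|^M)$ along the ray for every $M$. For large $C$ the map
$$
w\mapsto t=\exp\big(i\theta-w-C\sqrt{1+w}\big)
$$
sends the half-plane $\Re w>0$ into $\mathcal O$. The composition of $\hat\Phi$ with this map is bounded and analytic in the half-plane, and it decays faster than any exponential on the real axis. By the Phragm\'en--Lindel\"of principle it vanishes identically. By (i), $\hat\Phi=0$ on the whole ray, and $\Phi[\mm^\theta]=0$.
\end{proof}

\subsection{Crossing the poles}

Call $\Phi\in\mathfrak B$ \emph{flat} if $\Phi[\mm^\theta]=O(R^{-M})$ for all $M$. By Cauchy's theorem, applied in each variable, a change of $\theta$ amounts to adding point masses at points of $\Pi$. This changes $\Phi[\mm^\theta]$ by an exponentially small quantity. So flatness does not depend on $\theta$. By Lemma~\ref{qa}, a flat $\Phi$ satisfies $\Phi[\mm^\theta]=0$ for every $\theta$.

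Let $\Phi$ be flat and $a\in\Pi$. Choose $\theta$ and $\theta'$ so that $a$ is the only pole between the two rays. Then, for some $c\ne0$,
$$
0=\Phi[\mm^{\theta'}]=\Phi[\mm^\theta+c\dirac_a]=ce^{-Ra}\,\partial_a\Phi[\mm^\theta]+O(e^{-2R\Re a}).
$$
Hence $\partial_a\Phi$ is flat. By induction, all the derivatives of $\Phi$ in the variables $x_a$ vanish at $\mm^\theta$. Taylor's formula then gives $\Phi[\mm]=0$.

Thus $\Xi=0$ for large $R$ if $\Phi_0$ is flat. If $\Phi_0$ is not flat, then $|\Xi|\ge cR^{-N}$ by Lemma~\ref{qa}, since $\Phi_0[\mm]-\Phi_0[\mm^\theta]$ is exponentially small. This proves \eqref{alt}.

\subsection{Completeness}

Suppose that $\LL_0$ has a regular point. At a common regular point, its resolvent differs from that of the Dirichlet operator by an operator of finite rank. So it is a Hilbert--Schmidt operator, and the spectrum is discrete.

The first case in \eqref{alt} would give a half-line of eigenvalues, so it is impossible. Therefore $|\Xi|\ge cR^{-N}$. We solve \eqref{sbc} by Cramer's rule and use \eqref{u} and \eqref{Bsmall}. This shows that the resolvent grows at most polynomially on the ray corresponding to $\zeta$. Here $\zeta\in\Gamma$ is arbitrary.

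We now use \cite[Corollary XI.6.31]{DS}. It states that a densely defined operator with a Hilbert--Schmidt resolvent has a complete system of root vectors, provided that the resolvent grows at most polynomially along five rays dividing the plane into angles less than $\frac\pi2$. Completeness follows.

It remains to prove the last assertion of the theorem. On $(0,1)$ the operator $K$ maps $(x(1-x))^\beta P(x)$ to a polynomial of degree at most $\deg P$. For $\beta<0$ this is a classical identity \cite{PS}, and it extends to $\beta>0$ by analytic continuation. So these functions with $\deg P<n$ lie in $\ker\LL_{\max}$.

The operator $\LL_{\min}$ is positive definite and has deficiency indices $(n,n)$. Hence $\LL_{\max}$ is surjective, and these functions exhaust its kernel. If none of the non-zero ones satisfies \eqref{bc}, then zero is a regular point of $\LL_0$. This holds for the Cauchy conditions, because the first $n$ Taylor coefficients of $(1-x)^\beta P(x)$ determine $P$.\hfill$\square$

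\section{Appendix}

The first statement describes the contribution of a boundary layer. The splitting of $q$ used in its proof is taken from \cite{NSZ}.

\begin{prop}\label{layer}
Let $q\in L^1(0,1)$, and let $\psi(x)=\frac1x\int_0^xq$ have bounded variation near zero. Then $\int_0^R|q(X/R)|\Lambda_2(X)\,dX$ is bounded for $R\ge1$.

Suppose further that on one of our arcs $b(X,\zeta)=c(\zeta)e^{2\rho X}+O(\Lambda_2(X))$, where $c$ is smooth on the closed arc and $c=0$ on the middle arc. Then
$$
\int\!\!\int_0^Rq(X/R)\,b(X,\zeta)\,dX\,d\zeta\to\psi(0+)\int\!\!\int_0^\infty b(X,\zeta)\,dX\,d\zeta .
$$
\end{prop}

\begin{proof}
We have $q=\psi+x\psi'$ with $\psi'\in L^1(0,1)$. If $b=O(\Lambda_2)$, the inner integral equals
$$
\int_0^R\psi(X/R)\,b(X)\,dX+\int_0^1\psi'(x)\,Rx\,b(Rx)\,dx .
$$
The function $\Lambda_2$ is summable, and $X\Lambda_2(X)$ is bounded and vanishes at infinity. So both assertions follow by dominated convergence.

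Now let $b=c(\zeta)e^{2\rho X}$. Integration by parts in $x$ shows that $R\int_0^1\psi e^{2\rho Rx}dx$ is bounded and tends to $-\psi(0+)/(2\rho)$ for each $\zeta\in\Gamma$.

In the remaining term we integrate by parts in $\zeta$. This represents $Rx\int c\,e^{2\rho Rx}d\zeta$ as an integral of the exponentials $e^{2\rho Rx}$ against a finite measure independent of $R$ and $x$. Its integral against $\psi'$ tends to zero by the uniform Riemann--Lebesgue lemma.
\end{proof}

The second statement identifies the minors in \eqref{Delta} with Schur functions.

\begin{prop}\label{schur}
Modulo $x^n$,
$$
\exp\Big(\sum_{k=1}^{n-1}\frac{\sin\frac{\pi kl}\alpha}{\sin\frac{\pi k}\alpha}\,\frac{x^k}k\Big)=\sum_{k=0}^{n-1}h_k(l)x^k .
$$
If $0\le d_1<\dots<d_\nu\le n-1$, then $\det[h_{d_j-i}(\nu+\beta)]_{1\le j\le\nu,\ 0\le i<\nu}>0$.
\end{prop}

\begin{proof}
We use the hook-content formula \cite[Ch.~I, \S3, Example~3]{Mac}. If the power sums are specialized to $(A^k-B^k)/(1-t^k)$, then the Schur function of a partition $\mu$ equals
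$$
s_\mu=t^{\sum(i-1)\mu_i}\prod\frac{A-Bt^{c}}{1-t^{h}}.
$$
The product is taken over the boxes of $\mu$, with contents $c$ and hook lengths $h$.

Take $t=e^{2\pi i/\alpha}$, $A=t^{(1-l)/2}$, $B=t^{(1+l)/2}$. The power sums become $\sin\frac{\pi kl}\alpha\big/\sin\frac{\pi k}\alpha$, and
$$
s_\mu=\prod\frac{\sin\frac{\pi(l+c)}\alpha}{\sin\frac{\pi h}\alpha}.
$$
This substitution is legitimate when all hook lengths are at most $n-1<\alpha$. One-row partitions give the first assertion.

By the Jacobi--Trudi identity, the determinant equals $s_\mu$ with $\mu_{\nu+1-j}=d_j-j+1$. This partition fits into a $\nu\times(n-\nu)$ rectangle. Hence $1\le h\le n-1$ and $1+\beta\le l+c\le n-1+\beta$ for $l=\nu+\beta$. All these numbers lie in $(0,\alpha)$, so all the sines are positive.
\end{proof}

\end{document}
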